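# A short proof that $\mathfrak b$-concentrated sets are productively Hurewicz under the semifilter trichotomy

Claude

*Autonomous unpublished manuscript*

**Abstract.** Haberl, Szewczak and Zdomskyy proved that, under the semifilter trichotomy, every $\mathfrak b$-concentrated set of reals is productively Hurewicz, and that concentration on the finite sets is equivalent to meager-unboundedness. We derive their full theorem from one short lemma, working directly from the definitions. We also show that the lemma, and hence the theorem, follows from the strictly weaker hypothesis $\mathfrak b<\mathfrak g$. This answers one of their questions.

## 1. Introduction

### Definitions

"Almost all" means "all but finitely many", and $a\subseteq^* b$ means that $a\setminus b$ is finite. A family $F\subseteq\omega^\omega$ is *bounded* if there is $g\in\omega^\omega$ such that each $f\in F$ satisfies $f(n)\le g(n)$ for almost all $n$. The least size of an unbounded family is $\mathfrak b$.

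We identify $P(\omega)=[\omega]^\omega\cup\mathrm{Fin}$ with the Cantor space, and each infinite set $x\subseteq\omega$ with its increasing enumeration $x(0)<x(1)<\cdots$. A *set of reals* is an infinite space homeomorphic to a subspace of $P(\omega)$.

A space is *Hurewicz* if for every sequence of open covers $\mathcal U_n$ there are finite $\mathcal F_n\subseteq\mathcal U_n$ such that each point lies in $\bigcup\mathcal F_n$ for almost all $n$. A set of reals is *productively Hurewicz* if its product with every Hurewicz set of reals is Hurewicz.

A space $Z$ is *$\mathfrak b$-concentrated on* $D\subseteq Z$ if $|Z|\ge\mathfrak b$ and $|Z\setminus O|<\mathfrak b$ for every open $O\supseteq D$. It is *$\mathfrak b$-concentrated* if this holds for some countable $D$.

A *semifilter* is a nonempty family $S\subseteq[\omega]^\omega$ that is upward closed under $\subseteq^*$. Given $h\in[\omega]^\omega$, write
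$$I_k=[h(k),h(k+1)),\qquad s/h=\{k:s\cap I_k\neq\emptyset\},\qquad S/h=\{s/h:s\in S\}.$$
The *semifilter trichotomy* states that for every semifilter $S$ there is $h$ such that $S/h$ is the filter of cofinite sets, an ultrafilter, or $[\omega]^\omega$.

A set $X\subseteq[\omega]^\omega$ is *meager-unbounded* if $|X|\ge\mathfrak b$ and, for each $b\in[\omega]^\omega$, some meager semifilter contains $\{n:b(n)\le x(n)\}$ for all but fewer than $\mathfrak b$ points $x\in X$.

### The theorem

**Theorem 1** (Haberl–Szewczak–Zdomskyy [5]). *Assume the semifilter trichotomy.*

**(A)** *Every $\mathfrak b$-concentrated set of reals is productively Hurewicz.*

**(B)** *For $X\subseteq[\omega]^\omega$, the following are equivalent.*

1. *$X\cup\mathrm{Fin}$ is $\mathfrak b$-concentrated on $\mathrm{Fin}$.*
2. *$X\cup\mathrm{Fin}$ is $\mathfrak b$-concentrated on $\mathrm{Fin}$ and Hurewicz.*
3. *$X\cup\mathrm{Fin}$ is $\mathfrak b$-concentrated on $\mathrm{Fin}$ and productively Hurewicz.*
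4. *$X$ is meager-unbounded.*

Part (B) is Theorem 3.2 of [5]. Part (A) is the form stated in its abstract.

### Previous work

The trichotomy is equivalent to $\mathfrak u<\mathfrak g$ (Laflamme [7], Blass [3]). Zdomskyy [10] showed that it makes every Rothberger set Hurewicz. When $\mathfrak b=\aleph_1$, this gives (1)$\Rightarrow$(2); see [6].

The only proof of the full theorem that I know is the one in [5]. It has four stages.

- The Hurewicz property is obtained from a selection lemma, guessability of continuous images, a recoding into $\prod_n[\omega]^{2^{n+1}}$, a lemma on bases of semifilters, and Recław's characterization [5, 3.3–3.7].
- Meager-unboundedness is then deduced using compact-valued upper semicontinuous maps [5, Theorem 2.2].
- Productivity is deduced from meager-unboundedness using Talagrand's theorem, a covering property $(\dagger)$, and a product theorem of Zdomskyy [5, 2.9–2.11]. The authors note that the methods of Szewczak and Tsaban [8, Theorem 5.4] could be used here instead.
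- General concentrated sets are reduced to sets $X\cup\mathrm{Fin}$ by Cantor–Bendixson analysis and countable dense homogeneity [5, 3.8–3.9].

### What is new

Section 2 proves all of Theorem 1 without these tools and without relying on any cited result. There are two simplifications.

First, we apply the trichotomy only to sequences of open sets that eventually contain each point of $D$. For such a sequence, concentration controls *every* subsequence. The even and odd numbers can then do the work of the guessing construction.

Second, the resulting lemma gives both productivity and meager-unboundedness directly. Nothing has to be transferred from one property to the other, and $D$ need not be $\mathrm{Fin}$.

The idea of excluding two cases of the trichotomy by a splitting set comes from [10] and [5]. The product step uses the usual tube-lemma argument. For related arguments about products, see [8, 9].

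Sections 3 and 4 are supplements and are not needed for Theorem 1. They show that $\mathfrak b<\mathfrak g$ suffices, and that [5, Problem 5.3] has a negative answer.

## 2. Proof of Theorem 1

We use two textbook facts about $\mathfrak b$ (see [4]) and recall their proofs.

**(i)** *A countable union of sets of size less than $\mathfrak b$ has size less than $\mathfrak b$.* Otherwise an unbounded family of size $\mathfrak b$ would be a countable union of bounded families, and hence bounded.

**(ii)** *If $\mathcal B\subseteq[\omega]^\omega$ and $|\mathcal B|<\mathfrak b$, then some set $c$ splits every $s\in\mathcal B$, meaning that $s\cap c$ and $s\setminus c$ are both infinite.* Put $s^+(n)=\min\{m\in s:m\ge n\}$. Choose $g$ with $g(n)>n$ that eventually exceeds each $s^+$, $s\in\mathcal B$. Let $m_0=0$ and $m_{j+1}=g(m_j)$. Each $s\in\mathcal B$ meets almost all intervals $[m_j,m_{j+1})$, so $c=\bigcup_j[m_{2j},m_{2j+1})$ works.

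### The lemma

**Lemma 2.** *Assume the semifilter trichotomy. Let $Z$ be $\mathfrak b$-concentrated on $D$, and let $V_0,V_1,\ldots$ be open subsets of $Z$ such that each point of $D$ lies in almost all $V_n$. Put $s_x=\{n:x\in V_n\}$. Then there are $h\in[\omega]^\omega$ and $A\subseteq Z$ with $|A|<\mathfrak b$ such that, for each $x\in Z\setminus A$, the set $s_x$ meets almost all intervals $I_k$.*

*Proof.* For infinite $a\subseteq\omega$, let
$$E(a)=\{x\in Z:s_x\cap a\text{ is finite}\}=\bigcup_m\Bigl(Z\setminus\bigcup_{n\in a,\ n\ge m}V_n\Bigr).$$
Each inner union is an open set containing $D$. By concentration and (i),
$$|E(a)|<\mathfrak b\quad\text{for every infinite }a.\tag{$*$}$$

Put $A=E(\omega)$. Apply the trichotomy to the semifilter
$$S=\{s\subseteq\omega:s_x\subseteq^*s\text{ for some }x\in Z\setminus A\}$$
to obtain $h$. If $S/h$ is the cofinite filter, we are done.

Otherwise $S/h$ includes an ultrafilter $U$. Let $u\in U$ be the set of even numbers or the set of odd numbers, and let
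$$\mathcal B=\{s_x/h:\ x\in Z\setminus A,\ \ s_x/h\subseteq^*u\}.$$
Every $x$ occurring here lies in $E\bigl(\bigcup_{k\notin u}I_k\bigr)$, so $|\mathcal B|<\mathfrak b$. By (ii), some $c$ splits every member of $\mathcal B$.

One of $u\cap c$ and $u\setminus c$ belongs to $U\subseteq S/h$, and so almost contains $s_x/h$ for some $x\in Z\setminus A$. This $s_x/h$ belongs to $\mathcal B$ and is not split by $c$, a contradiction. ∎

### Proof of (A)

Let $Z$ be $\mathfrak b$-concentrated on $D=\{d_0,d_1,\ldots\}$, let $Y$ be Hurewicz, and let $\mathcal U_0,\mathcal U_1,\ldots$ be open covers of $Z\times Y$. Choose countable subcovers $\{U_{n,j}:j\in\omega\}\subseteq\mathcal U_n$ and put
$$O_{n,m}=\bigcap_{k\le n}\ \bigcup_{j\le m}U_{k,j}.$$
These open sets decrease in $n$. For each fixed $n$, they increase in $m$ and cover $Z\times Y$.

Say that $f\in\omega^\omega$ *captures* a set if each of its points lies in $O_{n,f(n)}$ for almost all $n$. It suffices to capture $Z\times Y$, since we can then take $\mathcal F_n=\{U_{n,j}:j\le f(n)\}$.

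For $n\in\omega$ and $y\in Y$, the finite set $\{d_0,\ldots,d_n\}\times\{y\}$ lies in some $O_{n,m}$. It therefore lies in an open rectangle $V_{n,y}\times W_{n,y}$ inside that $O_{n,m}$. Apply the Hurewicz property of $Y$ to the covers $\{W_{n,y}:y\in Y\}$. This gives finite nonempty sets $F_n\subseteq Y$ such that each point of $Y$ lies in almost all of the sets $W_n=\bigcup_{y\in F_n}W_{n,y}$.

Put $V_n=\bigcap_{y\in F_n}V_{n,y}$. Then $V_n$ is open and contains $d_0,\ldots,d_n$. Since $F_n$ is finite, there is $f(n)\in\omega$ with
$$V_n\times W_n\subseteq O_{n,f(n)}.$$

Take $h$ and $A$ from Lemma 2, and let $g(k)=\max_{n\in I_k}f(n)$. If $x\in Z\setminus A$ and $y\in Y$, then for almost all $k$ there is $n\in I_k$ with
$$(x,y)\in V_n\times W_n\subseteq O_{n,f(n)}\subseteq O_{k,g(k)}.$$
The last inclusion holds because $n\ge k$ and $f(n)\le g(k)$. Thus $g$ captures $(Z\setminus A)\times Y$.

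For each $x\in A$, the fibre $\{x\}\times Y$ is Hurewicz, so some $g_x$ captures it. As $|A|<\mathfrak b$, one function bounds $g$ and all the $g_x$. That function captures $Z\times Y$. ∎

### Proof of (B)

Let $Z=X\cup\mathrm{Fin}$. Since $\mathrm{Fin}$ is countable, $|Z|\ge\mathfrak b$ if and only if $|X|\ge\mathfrak b$.

Part (A) gives (1)$\Rightarrow$(3). Projecting $Z\times P(\omega)$ onto $Z$ gives (3)$\Rightarrow$(2). The implication (2)$\Rightarrow$(1) is trivial.

**(1)$\Rightarrow$(4).** Given $b\in[\omega]^\omega$, consider the open sets
$$V_n=\{x\in Z:\ |x\cap[0,b(n))|\le n\}.$$
Each finite set lies in almost all $V_n$, and $s_x=\{n:b(n)\le x(n)\}$ for $x\in X$. By Lemma 2, there is $h$ such that, for all but fewer than $\mathfrak b$ points $x\in X$, the set $s_x$ belongs to the semifilter
$$\bigcup_m\{s\in[\omega]^\omega:\ s\cap I_k\ne\emptyset\text{ for all }k\ge m\}.$$
Each set in this union is closed and nowhere dense, so the semifilter is meager.

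**(4)$\Rightarrow$(1).** Let $O\supseteq\mathrm{Fin}$ be open in $P(\omega)$. Its complement $K$ is a compact subset of $[\omega]^\omega$, so each continuous map $x\mapsto x(n)$ is bounded on $K$. Choose $b\in[\omega]^\omega$ with $x(n)<b(n)$ for all $x\in K$ and all $n$. For $x\in K$, the set $\{n:b(n)\le x(n)\}$ is empty and so belongs to no semifilter. By (4), $|Z\setminus O|=|X\cap K|<\mathfrak b$. ∎

This completes the proof of Theorem 1. The proof of (A) applies unchanged to arbitrary topological spaces $Z$ and $Y$, provided $Z\times Y$ is Lindelöf.

## 3. The hypothesis $\mathfrak b<\mathfrak g$ suffices

A family $\mathcal G\subseteq[\omega]^\omega$ is *groupwise dense* if it is downward closed in $([\omega]^\omega,\subseteq^*)$ and, for every $h\in[\omega]^\omega$, some union of infinitely many intervals $I_k$ belongs to $\mathcal G$. The cardinal $\mathfrak g$ is the least number of groupwise dense families with empty intersection.

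The trichotomy implies $\mathfrak u<\mathfrak g$ [3], where $\mathfrak u$ is the least size of a base of a free ultrafilter. Since $\mathfrak b\le\mathfrak u$ by (ii), the trichotomy implies $\mathfrak b<\mathfrak g$.

**Theorem 3.** *Lemma 2 and Theorem 1 hold with $\mathfrak b<\mathfrak g$ in place of the semifilter trichotomy.*

The proof adapts Blass's method of comparing families of size less than $\mathfrak g$ with unbounded families [3].

*Proof.* The trichotomy was used only in Lemma 2, after $(*)$ had been established. Keep the notation of that lemma, with $A=E(\omega)$. Suppose its conclusion fails. Then for every $h$, some $s_x$ with $x\in Z\setminus A$ misses infinitely many intervals $I_k$.

Fix an unbounded family $\{f_\alpha:\alpha<\mathfrak b\}$ of strictly increasing functions. With $s^+$ as in (ii), let $\mathcal G_\alpha$ consist of the infinite sets $a$ for which some $x\in Z\setminus A$ satisfies
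$$f_\alpha(n)<s_x^+(n)\quad\text{for almost all }n\in a.$$

We check that $\mathcal G_\alpha$ is groupwise dense. It is clearly downward closed. Given $h$, choose $k_0<k_1<\cdots$ with $h(k_{j+1})\ge f_\alpha(h(k_j+1))$. By our supposition, some $s_x$ with $x\in Z\setminus A$ misses $[h(k_j),h(k_{j+1}))$ for infinitely many $j$. For these $j$ and all $n\in I_{k_j}$,
$$f_\alpha(n)<h(k_{j+1})\le s_x^+(n).$$
So the union of these intervals $I_{k_j}$ belongs to $\mathcal G_\alpha$.

Since $\mathfrak b<\mathfrak g$, there is $a\in\bigcap_{\alpha<\mathfrak b}\mathcal G_\alpha$. Let $x_\alpha$ witness $a\in\mathcal G_\alpha$. For almost all $n\in a$ we have $n\le f_\alpha(n)<s_{x_\alpha}^+(n)$, and hence $n\notin s_{x_\alpha}$. Thus every $x_\alpha$ lies in $E(a)$.

By $(*)$, one function $g$ bounds all the functions $s_{x_\alpha}^+$. For each $\alpha$ and almost all $n$,
$$f_\alpha(n)\le f_\alpha(a^+(n))<s_{x_\alpha}^+(a^+(n))\le g(a^+(n)).$$
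So $g\circ a^+$ bounds the family $\{f_\alpha:\alpha<\mathfrak b\}$, a contradiction. ∎

## 4. The trichotomy is not necessary

Problem 5.3 of [5] asks whether the semifilter trichotomy is equivalent to the statement that every $\mathfrak b$-concentrated set is Hurewicz. Theorem 3 reduces a negative answer to a routine variation of the Miller model. I claim no novelty for the forcing.

**Corollary 4.** *If ZFC is consistent, then it is consistent that every $\mathfrak b$-concentrated set of reals is productively Hurewicz while the semifilter trichotomy fails.*

*Proof.* Over a model $M_0$ of GCH, take a countable support iteration of length $\omega_2$. Use Miller forcing at stages of cofinality $\omega_1$ and Cohen forcing at all other stages. Let $M_\alpha$ be the model at stage $\alpha$. We use three standard forcing facts.

**(F1)** Cardinals are preserved, and every real of $M_{\omega_2}$ lies in some $M_\alpha$ with $\alpha<\omega_2$. If $\mathcal G$ is groupwise dense in $M_{\omega_2}$, then for all $\alpha$ of cofinality $\omega_1$ in some club of $\omega_2$, the family $\mathcal G\cap M_\alpha$ belongs to $M_\alpha$ and is groupwise dense there. This is the usual reflection for countable support iterations of proper forcings of size at most $\aleph_1$ over a model of CH; see [1, 2].

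**(F2)** Miller forcing adds an infinite set that is almost contained in a member of every groupwise dense family of the ground model (Blass [2]; see also [4, §11.9]).

**(F3)** A countable support iteration of proper, almost $\omega^\omega$-bounding forcings leaves the ground-model functions unbounded (Shelah; see [1]). A forcing is *almost $\omega^\omega$-bounding* if for every condition $p$ and every name $\dot f$ for an element of $\omega^\omega$ there is $g\in\omega^\omega$ with this property: for each infinite $a\subseteq\omega$, some $q\le p$ forces $\dot f(n)\le g(n)$ for infinitely many $n\in a$.

Both of our iterands are proper, and we recall why they are almost $\omega^\omega$-bounding. For Cohen forcing, choose $g(n)$ so that each of the first $n$ conditions has an extension forcing $\dot f(n)\le g(n)$, and take $q=p$. For Miller forcing, shrink $p$ by fusion so that the subtree through the $n$-th successor of each splitting node $t$ decides $\dot f(n)$, say as $g_t(n)$. Let $g$ bound the countably many $g_t$. Given $a$, keep at each $t$ only the successors whose index $n$ lies in $a$ and satisfies $g_t(n)\le g(n)$.

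Now work in $M_{\omega_2}$. By (F3), $\omega^\omega\cap M_0$ is unbounded, so $\mathfrak b=\aleph_1$. By (F1), any $\aleph_1$ groupwise dense families reflect at a common stage of cofinality $\omega_1$. By (F2), they have a common member. Hence $\mathfrak b<\mathfrak g$, and Theorem 3 applies.

To see that the trichotomy fails, let $S$ be the semifilter generated by $[\omega]^\omega\cap M_0$, and let $h\in[\omega]^\omega$. If $S/h$ were the cofinite filter, then $n\mapsto h(2n)$ would bound $[\omega]^\omega\cap M_0$, which is impossible.

Next choose $\alpha<\omega_2$ with $h\in M_\alpha$, and a set $c\subseteq\omega$ that is Cohen over $M_\alpha$. Then $c$ splits $s/h$ for every $s\in[\omega]^\omega\cap M_0$, so neither $c$ nor its complement belongs to $S/h$. Thus $S/h$ is neither an ultrafilter nor $[\omega]^\omega$. ∎
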